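# Wide subgraphs and the 3-rigidity of projective plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Kastis and Power that minimal 3-rigidity and $(3,6)$-tightness are equivalent for simple graphs in the real projective plane. It applies the submodularity of the Maxwell count to one maximal tight subgraph of face-width at least two, and needs no list of base graphs. Further counting recovers their construction of the topologically uncontractible tight graphs from eight base graphs.

## 1. Introduction

Cauchy's rigidity theorem for convex polyhedra [2] has a generic counterpart, due to Gluck [9]: the graph of a triangulated sphere is minimally 3-rigid. A triangulation of the real projective plane $\mathcal P$ has three edges too many for this. Kastis and Power [11] showed that a sparsity count decides which of its subgraphs are minimally 3-rigid.

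Graphs are finite and simple. A graph is *3-rigid* if its generic bar-joint frameworks in $\mathbb R^3$ are infinitesimally rigid, and *minimally 3-rigid* if, in addition, no edge can be spared. It is *$(3,6)$-tight* if $|E|=3|V|-6$ and every set of $n\ge3$ vertices spans at most $3n-6$ edges.

**Theorem 1.1** (Kastis and Power). *A graph with at least three vertices which embeds in $\mathcal P$ is minimally 3-rigid if and only if it is $(3,6)$-tight.*

In [11] this is deduced from a construction theorem, Theorem 5.1 below, whose eight base graphs are found by a long case analysis of critical 4-, 5- and 6-walks. We prove both theorems without that analysis.

Call an embedded graph *wide* if a noncontractible cycle survives the deletion of any one vertex. Two wide subgraphs must share three vertices, which is just the overlap needed for the union of two tight subgraphs to be tight. Moreover, when an edge contraction destroys sparsity, a wide tight subgraph is responsible (Section 3). So consider a tight graph that admits no reduction. If it has a proper wide tight subgraph then only a vertex or a triangle lies outside a maximal one. If it has none, and its minimum degree is at least 4, then it is one of two small graphs. These two facts, proved in Section 4.1, give Theorem 1.1. Section 4.2 identifies the base graphs and is needed only for Theorem 5.1.

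The scheme of contracting edges and applying Whiteley's vertex splitting theorem [15] is that of [11] and of the earlier work of Cruickshank, Kitson and Power [4], [5]. Lemmas 3.1 and 3.3 have counterparts in [11], and Lemma 3.2 is a form of the filling in principle of [4], [5], [6]. Lemma 4.2 is in the spirit of Barnette's work on triangulations [1] and of the appendix of [11]. Lemma 4.5 has an analogue for $(2,2)$-tight graphs in [6]. Wideness is a form of the familiar condition of face-width at least two, and Lemma 2.3 is standard [12]. What appears to be new is the use of a maximal wide tight set, with the counts that go with it.

For other surfaces, Fogelsanger [8] proved the 3-rigidity of full triangulations and Power [13] obtained finiteness theorems for contraction-minimal tight graphs. The construction theorem has been applied to realisation numbers in [7]. A recent proof of Graver's maximality conjecture [16], combined with the rank formula of [3], characterises 3-rigidity for all graphs. None of these results is used here. We assume only the basic topology of $\mathcal P$, Maxwell's necessary condition, and three standard moves stated in Section 5.

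## 2. Graphs in the projective plane

### 2.1. Tight sets

For a set $X$ of vertices of $G=(V,E)$ let $G[X]$ be the induced subgraph, and let $f(X)=3|X|-|E(G[X])|$ be its *freedom number*. The graph is *sparse* if $f(X)\ge6$ whenever $|X|\ge3$. In a sparse graph, $X$ is *tight* if $|X|\ge3$ and $f(X)=6$. Planar graphs are sparse, and a tight graph with at least four vertices has minimum degree at least 3. If $m$ edges join $X\setminus Y$ to $Y\setminus X$ then
$$f(X)+f(Y)=f(X\cup Y)+f(X\cap Y)+m. \tag{2.1}$$

**Lemma 2.1.** *Let $G$ be sparse.*

*(i) If $X,Y$ are tight and $|X\cap Y|\ge3$, then $X\cup Y$ and $X\cap Y$ are tight and no edge joins $X\setminus Y$ to $Y\setminus X$.*

*(ii) A vertex $u$ outside a tight set $X$ has at most three neighbours in $X$. If it has three then $X+u$ is tight.*

*(iii) If $|K|\ge4$ and $f(K)\le7$ then $G[K]$ is 2-connected.*

*Proof.* Part (i) follows from (2.1), and (ii) is immediate. If (iii) fails then $K=X\cup Y$ with $|X\cap Y|=1$, $|X|\ge2$, $|Y|\ge3$ and $m=0$. Then $f(K)\ge5+6-3=8$. ∎

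### 2.2. Holes and weights

A closed curve or walk in $\mathcal P$ is *essential* if it is not null-homotopic. An embedded graph, or a vertex set inducing it, is *essential* if it contains an essential cycle. We use the following standard facts [12].

- Any two essential closed curves meet, and an inessential simple closed curve bounds a disc.
- An essential closed walk contains an essential cycle.
- An inessential graph lies in an open disc, and so is planar.
- The faces of a connected essential graph are open discs.

Let $|F|$ be the length of the boundary walk of a face $F$. For a connected essential graph, Euler's formula reads
$$f(V)=3+\sum_F(|F|-3). \tag{2.2}$$

Let $\mathfrak P$ be the class of essential tight graphs embedded in $\mathcal P$, up to homeomorphism. These are the topologically uncontractible tight graphs of [11]. A graph in $\mathfrak P$ has $2|V|-5$ faces. Its nontriangular faces are called *holes*, and by (2.2) their lengths are $(6)$, $(5,4)$ or $(4,4,4)$.

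Write $d(v)$ for the degree of $v$ and $h(v)$ for the number of corners of holes at $v$. The *weight* of $v$ is $\omega(v)=6-d(v)-h(v)$. If there are $k$ holes then $\sum h(v)=3k+3$, and so
$$\sum_{v\in V}\omega(v)=9-3k\ge0. \tag{2.3}$$

### 2.3. Wide graphs

A nonempty embedded graph $H$ is *wide* if $H-z$ is essential for every vertex $z$. A vertex set is *wide* if it induces a wide graph. Wide sets have at least four vertices, and their supersets are wide.

**Lemma 2.2.** *A wide set $X$ shares at least two vertices with every essential cycle, and at least three with every wide set.*

*Proof.* A cycle meeting $X$ in at most a vertex $a$ is disjoint from an essential cycle in $X-a$, so it is inessential. If $Y$ is wide and $X\cap Y\subseteq\{a,b\}$, then $X-a$ and $Y-b$ are disjoint essential sets, which is impossible. ∎

**Lemma 2.3.** *Let $H$ be connected and essential, with minimum degree at least 2.*

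*(i) If every face is bounded by a cycle then $H$ is wide. Faces of length at most 5 are always bounded by cycles.*

*(ii) If $H$ is wide and 2-connected then every face is bounded by a cycle.*

*Proof.* (i) An essential cycle through $z$ can be diverted along the boundaries of the faces at $z$, giving a homotopic closed walk that avoids $z$. For the second claim, a facial walk never backtracks, so a repeated vertex would split it into two closed walks of length at least 3.

(ii) Suppose that a face has two corners at $z$. Join them through the face to obtain a simple closed curve which meets $H$ only at $z$. This curve misses an essential cycle of $H-z$, so it bounds a disc. Edges leave $z$ on both sides of the curve, so $z$ is a cut vertex, a contradiction. ∎

## 3. Contraction moves and tight sets

Let $G\in\mathfrak P$. An *$FF$ edge* is an edge $e=uv$ lying on two triangular faces $uvx$ and $uvy$. We call $x,y$ its *apexes*. It is *contractible* if $u$ and $v$ have no other common neighbour. In that case, shrinking $e$ and merging the two pairs of parallel edges gives a simple essential graph $G/e$ in $\mathcal P$. The inverse move is *planar vertex splitting*. If $u,v\in K\subseteq V$ then the image $K/e$ of $K$ satisfies
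$$f(K/e)=f(K)-2+|K\cap\{x,y\}|. \tag{3.1}$$

A contractible edge is *reducible* if $G/e$ is sparse, in which case $G/e\in\mathfrak P$. The graph $G$ is *irreducible* if it has no reducible edge. A *critical set* is a wide tight set other than $V$.

**Lemma 3.1.** *In an irreducible graph every inessential triangle bounds a face.*

*Proof.* Otherwise choose a triangle $T$ bounding a minimal disc whose interior contains a nonempty set $A$ of vertices. By (2.1), $f(V\setminus A)+f(A\cup T)=12$. So $G[A\cup T]$ is tight, and is therefore a plane triangulation. Let $e$ be an edge at a vertex of $A$. Then $e$ is an $FF$ edge, and by minimality every triangle on $e$ bounds a face. Thus $e$ is contractible.

The graph $G/e$ is the union of the sparse graph $G-A$ and a planar graph, and these meet in $T$. Let $K$ be a set of at least five of its vertices, with parts $K_1,K_2$ in these two graphs. Since $K_1\cap K_2$ spans a complete graph on at most three vertices, $f(K_1\cap K_2)\le f(K_i)$ for $i=1,2$. So (2.1) gives $f(K)\ge\max_i f(K_i)\ge6$. Smaller sets cannot violate sparsity, so $e$ is reducible, a contradiction. ∎

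**Lemma 3.2.** *Let $uv$ be an $FF$ edge of $G\in\mathfrak P$. Let $K$ be a wide set with $f(K)\le7$ which contains $u,v$ and neither apex. Then $K$ lies in a critical set which omits an apex.*

*Proof.* By Lemmas 2.1(iii) and 2.3(ii), the faces of $G[K]$ are bounded by cycles. So the two sides of $uv$, and with them the apexes $x$ and $y$, lie in different faces of $G[K]$. Let $A$ be the set of vertices inside the face containing $x$, and put $B=V\setminus(K\cup A)$. No edge joins $A$ to $B$, so
$$f(K\cup A)+f(K\cup B)=6+f(K)\le13.$$
One of these two sets is therefore tight. The first omits $y$ and the second omits $x$. ∎

**Lemma 3.3.** *Let $e=uv$ be a contractible edge of $G\in\mathfrak P$ which is not reducible. Then some critical set $Z$ contains $u,v$ and omits an apex. Moreover, $Z$ can be chosen with $Z\setminus\{u,v\}$ essential.*

*Proof.* In $G/e$ take a minimal set $K'$ with $|K'|\ge3$ and $f(K')\le5$. Then $|K'|\ge5$, and by minimality $K'$ induces a connected graph of minimum degree at least 4. This graph is not planar, so it is essential. By (2.2) its faces have length at most 5, and so it is wide by Lemma 2.3(i).

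Since $G$ is sparse, $K'=K/e$ for some $K$ containing $u,v$. Deleting the merged vertex from $K'$ shows that $K\setminus\{u,v\}$ is essential. For any other vertex $z$, an essential cycle in $K'-z$ lifts to an essential closed walk in $K-z$. Hence $K$ is wide.

By (3.1), $6\le f(K)\le7-|K\cap\{x,y\}|$. If $K$ contains an apex then it contains just one and is tight, and we take $Z=K$. Otherwise Lemma 3.2 supplies $Z\supseteq K$. ∎

## 4. The irreducibles

The following embedded graphs are given by their facial walks. They are numbered as in [11].

| | Graph | Faces |
|---|---|---|
| $B_1$ | $K_3$ | 123123 |
| $B_2$ | $K_5$ less an edge | 012, 023, 034, 1243, 01324 |
| $B_3$ | $K_4$ | 1234, 1243, 1324 |
| $B_4$ | octahedron | 123, 156, 426, 453, 1245, 2356, 3164 |
| $B_5$ | cone over $K_{3,3}$ | 012, 023, 034, 045, 056, 061, 1254, 2365, 3416 |

The graphs $B_6,B_7,B_8$ arise from $B_2$ by placing a vertex in the pentagon and joining it to $\{0,2,3\}$, $\{1,3,4\}$ and $\{0,1,2\}$ respectively. By inspection, all eight lie in $\mathfrak P$ and have no contractible edge.

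### 4.1. With and without critical sets

**Proposition 4.1.** *Let $X$ be a maximal critical set of an irreducible graph $G$, and let $U=V\setminus X$. Then no $FF$ edge meets $U$, and one of the following holds.*

*(a) $U$ is a single vertex of degree 3.*

*(b) $U$ spans a triangle, each of its vertices has exactly two neighbours in $X$, and these three pairs are not all equal. Also $G$ has three holes, each incident to $U$.*

*Proof.* By maximality, the only tight set properly containing $X$ is $V$. Suppose that $uv$ is an $FF$ edge with $u\in U$ and apexes $x,y$.

If $uv$ is contractible then Lemma 3.3 gives a critical set $Z$ containing $u$ and omitting $y$, say. By Lemmas 2.2 and 2.1(i), $X\cup Z$ is tight, so it equals $V$. But then the edge $yu$ joins $X\setminus Z$ to $Z\setminus X$, contrary to Lemma 2.1(i).

So $u,v$ have a third common neighbour $z$. The triangle $uvz$ is essential by Lemma 3.1, and hence $v,z\in X$ by Lemma 2.2. If $u$ had a third neighbour in $X$ then $X+u=V$ and $d(u)=3$, whereas $u$ is adjacent to $v,x,y,z$. Thus $f(X+u)=7$ and $x,y\notin X$. Lemma 3.2 now gives a critical set containing $X+u$, a contradiction. So no $FF$ edge meets $U$.

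Put $r=|U|$. Exactly $3r$ edges meet $U$, so $r=1$ gives (a). Let $r\ge2$. By maximality, each vertex of $U$ has at most two neighbours in $X$. So $U$ spans at least $r$ edges, and $r\ge3$.

The graph $G$ has $2r$ more faces than $G[X]$. A face of $G$ with no vertex in $U$ is a face of $G[X]$, and some face of $G[X]$ is not of this kind. So at least $2r+1$ faces of $G$ are incident to $U$, and at least $2r-2$ of them are triangles. Let $s$ of these triangles have one vertex in $U$, and let $t$ have more. Each vertex of $U$ lies on at most one triangle of the first kind, so $s\le r$. No edge meeting $U$ lies on two triangular faces, so $2s+3t\le3r$. Hence
$$3(2r-2)\le3(s+t)\le3r+s\le4r.$$

Thus $r=3$ and equality holds throughout. So $U$ spans a triangle and three holes are incident to it. Also each vertex of $U$ forms a triangular face with its two neighbours in $X$. These three faces cannot share an edge, which gives (b). ∎

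**Lemma 4.2.** *Let $G\in\mathfrak P$, and suppose that every inessential triangle bounds a face. Let $v$ lie on no contractible edge, with $h(v)\le1$ and $\omega(v)\ge0$. Then $(d(v),h(v))$ is $(4,1)$, $(5,1)$ or $(6,0)$, and the closed neighbourhood $N[v]$ contains a wide tight set. In the first case $N[v]$ induces $B_2$, and in the last it induces $B_5$.*

*Proof.* Since $h(v)\le1$ we have $G\ne B_1$, so $d=d(v)\ge3$. Label $v$ by $0$ and its neighbours by $1,\dots,d$ in cyclic order, with the hole, if any, between $d$ and $1$. The edges opposite $0$ in its triangular faces form a path or cycle, the *rim*. Call any other edge between neighbours of $0$ a *chord*. Each chord forms an essential triangle with $0$.

If $i$ has two rim neighbours then $0i$ is an $FF$ edge. It is not contractible, so $i$ is an end of a chord. In particular $d\ge4$. By sparsity there are at most $d-3+h(v)$ chords, with equality exactly when $N[v]$ is tight. As $d+h(v)\le6$, there are three cases.

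- If $h(v)=0$ then there are at least $d/2$ chords. So $d=6$, and there are three disjoint chords.
- If $h(v)=1$ and $d=4$ then the chords are $13$ and $24$.
- If $h(v)=1$ and $d=5$ then either there are three chords, or two chords cover $2,3,4$. In the latter case they are, up to symmetry, $13$ and $24$, and we discard the vertex $5$.

In each case we have a tight set $S\subseteq N[v]$, and we check that it is wide. A chord and a rim path between its ends form an essential cycle in $S-0$. Each rim vertex $j$ has a rim neighbour carrying a chord in $S$. That chord avoids $j$, and so gives an essential triangle in $S-j$.

When $d=6$ the chords are $14,25,36$, since two chords whose ends did not interlace would close up along the rim to disjoint essential cycles. Finally, for $d=4$ and $d=6$ the triangles at $0$ form a closed disc. The chords cut the complementary Möbius strip into the holes listed for $B_2$ and $B_5$. ∎

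**Proposition 4.3.** *Let $G$ be irreducible, with no critical set and with minimum degree at least 4. Then $G=B_5$ or the graph of $G$ is the octahedron.*

*Proof.* If $|V|\le6$ then the edge count forces $G$ to be 4-regular on six vertices, which is the octahedron. Let $|V|\ge7$. At most six vertices have $h\ge2$, and their weights are at most 0. So (2.3) gives a vertex $v$ with $h(v)\le1$ and $\omega(v)\ge0$. By Lemma 3.3 no edge is contractible, so Lemma 4.2 applies. The wide tight set it provides must be $V$. Hence $d(v)=6$ and $G=B_5$. ∎

The reader interested only in Theorem 1.1 may now turn to Section 5.

### 4.2. The eight base graphs

**Proposition 4.4.** *An irreducible graph $G$ with no critical set is one of $B_1,\dots,B_5$.*

*Proof.* Assume that $G\ne B_1$, so that all degrees are at least 3. No edge is contractible, by Lemma 3.3. If a vertex with $h\le1$ has positive weight then $G=B_2$, by Lemma 4.2. So assume that every vertex of positive weight has $(d,h)=(3,2)$, and hence weight 1.

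If there is one hole then at most three vertices have $h=2$, whereas the total weight is 6. So there are at least two holes. By Lemma 2.3(i), all faces are bounded by cycles and $G$ is wide. If $|V|=4$ then the faces must be the three 4-cycles of $K_4$, and $G=B_3$. Let $|V|\ge5$. Then no two vertices of degree 3 are adjacent, since deleting both would leave freedom number 5.

If there are two holes then at least three vertices have $(d,h)=(3,2)$. They all lie on the quadrilateral hole, so two are adjacent, a contradiction.

So there are three holes. Deleting a vertex with $(d,h)=(3,2)$ would leave an essential tight graph with holes $(5,4)$, and hence a critical set. Thus no weight is positive, and by (2.3) every weight is 0.

Suppose that $d(w)=3$, so that $h(w)=3$. Each neighbour $a$ of $w$ then has $(d,h)=(4,2)$, and lies on exactly one $FF$ edge $ab$, opposite $aw$ in the cyclic order at $a$. As $ab$ is not contractible, $b$ is adjacent to $w$. So the $FF$ edges pair off the three neighbours of $w$, which is impossible.

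By Proposition 4.3 it remains to identify the embedding when the graph is the octahedron. Each edge lies in just two triangles, so an $FF$ edge would be contractible. The four triangular faces are therefore edge-disjoint. They cover every edge, and are alternate faces of the usual octahedron. If a hole $abcd$ had a diagonal $ac$ then $abc$ or $adc$ would be a face, forcing $b$ or $d$ to have degree 2. So the holes are the three induced 4-cycles, and $G=B_4$. ∎

We shall use the following observation.

$(*)$ *If $Y$ is an essential tight set of $G\in\mathfrak P$, then every hole of $G[Y]$ contains a hole of $G$.*

Indeed, otherwise adding to $G[Y]$ the part of $G$ inside that hole would, by (2.2), reduce the freedom number below 6.

**Lemma 4.5.** *If $Y$ is a critical set of an irreducible graph $G$, then $G[Y]$ is irreducible and has at least two holes.*

*Proof.* By Lemma 3.1, every inessential triangle of $G[Y]$ bounds a face of $G$. By Lemma 2.3(ii), the faces of $G[Y]$ are bounded by cycles. Suppose that $e=uv$ is reducible in $G[Y]$. Then it is an $FF$ edge of $G$.

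If $e$ is contractible in $G$, take $Z$ from Lemma 3.3. By Lemma 2.2, $Y$ contains two vertices of $Z\setminus\{u,v\}$. So $Y\cap Z$ is a tight set with at least four vertices which omits an apex. By (3.1), $f((Y\cap Z)/e)\le5$, contradicting reducibility in $G[Y]$.

Hence $e$ lies on an essential triangle $uvw$, with $w$ inside a face $F$ of $G[Y]$. Each of the two paths from $u$ to $v$ on the boundary of $F$ forms an essential closed walk with $e$. Both have length at least 3, because $e$ is contractible in $G[Y]$. So $F$ is a hexagon, the only hole of $G[Y]$, and $u,v$ are opposite on it.

A second reducible edge $u'v'$ would give a path $u'w'v'$ crossing $uwv$ in $F$. Then $w=w'$ would have four neighbours in $Y$, contrary to Lemma 2.1(ii). Thus $G[Y]$ has at most one reducible edge, and has none unless it has just one hole.

It remains to exclude a single hole. By $(*)$ we may take $Y$ to be a minimal critical set. Lemma 3.3 then shows that every contractible edge of $G[Y]$ is reducible in $G[Y]$. So there is at most one such edge, and its ends lie on the hole and have weight at most 2 in $G[Y]$. All vertices of $G[Y]$ have $h\le1$. Any other vertex of positive weight would therefore give $G[Y]=B_2$, by Lemma 4.2 and minimality, and $B_2$ has two holes. So the total weight is at most 4, contrary to (2.3). ∎

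**Proposition 4.6.** *An irreducible graph $G$ with a critical set is $B_6$, $B_7$ or $B_8$.*

*Proof.* Let $X$ be a maximal critical set. By Lemma 4.5, $G[X]$ has at least two holes. In case (b) of Proposition 4.1 all holes of $G$ would lie in one face of $G[X]$, contrary to $(*)$. So $V=X+w$, where $w$ has degree 3 and lies in a face of $G[X]$ of length $\ell\le5$.

The three faces at $w$ have total length $\ell+6$. At most one is a triangle, since no $FF$ edge meets $w$. Hence $\ell=5$ and their lengths are $3,4,4$. In particular $G$ has three holes, and this conclusion holds for every irreducible graph with a critical set.

Now $G[X]$ is irreducible with two holes, so it has no critical set. By Proposition 4.4 it is $B_2$. The vertex $w$ is joined to the ends of one edge of the pentagon $01324$ and to the opposite vertex. Up to the symmetry $(1\,4)(2\,3)$ of $B_2$, that edge is $32$, $13$ or $01$. These choices give $B_6,B_7,B_8$. ∎

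## 5. Vertex splitting and 3-rigidity

**Theorem 5.1** (Kastis and Power). *Every topologically uncontractible $(3,6)$-tight graph in $\mathcal P$ is obtained from one of $B_1,\dots,B_8$ by a sequence of planar vertex splitting moves.*

*Proof.* Contract reducible edges until none remains, and apply Propositions 4.4 and 4.6. ∎

The following moves preserve minimal 3-rigidity. See Tay and Whiteley [14] for the first two and Whiteley [15] for the third.

- *0-extension:* add a vertex joined to three existing vertices.
- *1-extension:* delete an edge $ab$, and add a vertex joined to $a$, $b$ and two other vertices.
- *Vertex splitting:* pass from $G/e$ to $G$, where the ends of $e$ have exactly two common neighbours.

*Proof of Theorem 1.1.* The necessity of tightness is Maxwell's condition [10]. For sufficiency, let $G$ be a tight graph in $\mathcal P$ and use induction on $|V|$, starting from $K_3$. We may assume that $G\in\mathfrak P$. Indeed, an inessential graph is planar, and passing one edge of a cycle through a crosscap gives an essential embedding.

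If $G$ has a vertex of degree 3 or a reducible edge, then it arises from a smaller tight graph in $\mathcal P$ by a 0-extension or a vertex split, and we are done. Otherwise, by Propositions 4.1 and 4.3, either $G$ is as in Proposition 4.1(b), or it is the octahedron, or it is $B_5$.

In the first case label $U=\{u_1,u_2,u_3\}$ so that $u_1$ has a neighbour $a\in X$ which is not adjacent to $u_2$. The graph $G[X]$ is minimally 3-rigid by induction. Add $u_2$, joined to $a$ and to its two neighbours in $X$. Next add $u_3$, joined to $u_2$ and to its two neighbours in $X$. A 1-extension on $au_2$ now adds $u_1$ and yields $G$. The same construction gives the octahedron, with $X$ and $U$ opposite triangles.

For $B_5$, start with the triangle $013$. Add the vertices $2$ and $4$, each joined to $0,1,3$, and then add $5$, joined to $0,2,4$. A 1-extension on the edge $13$ adds the vertex $6$, joined to $0,1,3,5$, and yields $B_5$. ∎

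## References

[1] D. Barnette, Generating the triangulations of the projective plane, *J. Combin. Theory Ser. B* 33 (1982), 222–230.

[2] A. Cauchy, Sur les polygones et polyèdres. Second mémoire, *J. École Polytechnique* 9 (1813), 87–98.

[3] K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C^1_2$-splines II: Combinatorial characterization, *Discrete Analysis* (2022).

[4] J. Cruickshank, D. Kitson and S. C. Power, The generic rigidity of triangulated spheres with blocks and holes, arXiv:1507.02499.

[5] J. Cruickshank, D. Kitson and S. C. Power, The generic minimal rigidity of a partially triangulated torus, arXiv:1509.00711.

[6] J. Cruickshank, D. Kitson, S. C. Power and Q. Shakir, Topological inductive constructions for tight surface graphs, arXiv:1909.06545.

[7] S. Dewar, A. Nixon and B. Smith, The $d$-dimensional realisation number of a rigid graph, arXiv:2602.20766.

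[8] A. Fogelsanger, *The generic rigidity of minimal cycles*, PhD thesis, Cornell University, 1988.

[9] H. Gluck, Almost all simply connected closed surfaces are rigid, in *Geometric Topology*, Lecture Notes in Math. 438, Springer, 1975, 225–239.

[10] J. Graver, B. Servatius and H. Servatius, *Combinatorial Rigidity*, Amer. Math. Soc., 1993.

[11] E. Kastis and S. C. Power, Projective plane graphs and 3-rigidity, arXiv:2003.05514.

[12] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

[13] S. C. Power, Partial triangulations of surfaces with girth constraints, arXiv:2309.10638.

[14] T.-S. Tay and W. Whiteley, Generating isostatic frameworks, *Structural Topology* 11 (1985), 21–69.

[15] W. Whiteley, Vertex splitting in isostatic frameworks, *Structural Topology* 16 (1990), 23–30.

[16] *A proof of Graver's maximality conjecture*, preprint, arXiv:2612.32313.
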